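# 2-factors with few cycles: removing the claw-free hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of order $n$ in which $\sigma_{k+1}(G)\ge n$ and every independent set $I$ satisfies $|I|\le\delta_G(I)-1$. Kashima conjectured that $G$ has a 2-factor with at most $k$ cycles, and proved this for claw-free graphs. We prove the conjecture for all graphs of order $n\ge100(k+1)^3$. With no restriction on the order, we obtain a 2-factor with at most $17(k+1)$ cycles.

## 1. Introduction

Throughout, $G$ is a finite simple graph with vertex set $V$ and order $n$, and $k$ is a positive integer. Let $\sigma_j(G)$ be the minimum degree sum of $j$ independent vertices, or $\infty$ if $\alpha(G)<j$. Kashima's condition $|I|\le\delta_G(I)-1$ reads
$$d(v)\ge |I|+1\quad\text{for every independent set } I \text{ and every } v\in I. \tag{$*$}$$
He proved that $(*)$ forces a 2-factor, and made the following conjecture [1].

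**Conjecture.** *If $G$ satisfies $(*)$ and $\sigma_{k+1}(G)\ge n$, then $G$ has a 2-factor with at most $k$ cycles.*

**Previous results.** The case $k=1$ follows from Ore's theorem. Kashima [1] proved the case $k=2$, and the case where some cut set $S$ leaves at least $|S|+k-1$ components. The main theorem of [2] is the conjecture for claw-free graphs. To my knowledge, it was not known for all large graphs for any $k\ge3$. Kouider and Lonc [4] showed that $\sigma_{k+1}(G)\ge n$ alone gives a cover of $V$ by $k$ cycles, edges or vertices, but these may overlap.

**New results.** None of the following theorems assumes a forbidden subgraph or any connectivity.

**Theorem 1.** *If $G$ satisfies $(*)$ and $\sigma_{k+1}(G)\ge\max\{n,\,100(k+1)^3\}$, then $G$ has a 2-factor with at most $k$ cycles. In particular, the conjecture holds whenever $n\ge100(k+1)^3$.*

**Theorem 2.** *If $G$ satisfies $(*)$ and $\sigma_{k+1}(G)\ge n$, then $G$ has a 2-factor with at most $17(k+1)$ cycles.*

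**Theorem 3.** *Let $D\ge(k+1)^2$. If $\sigma_{k+1}(G)\ge(k+1)D\ge n$ and $\alpha(G)\le D-k$, then $V$ can be partitioned into at most $k$ cycles, edges and single vertices.*

For example, Theorem 1 with $k+1=\lceil n/\delta\rceil$ shows that every graph with $\delta>\alpha$ and $\delta\ge8n^{2/3}$ has a 2-factor with fewer than $n/\delta$ cycles.

I do not prove the conjecture in full. For each $k\ge 3$, Theorem 1 leaves finitely many graphs undecided, and for those orders it does not supersede the claw-free theorem of [2].

**Sharpness.** Join one vertex to $k+1$ disjoint cliques, each of order at least $k+2$. Then $(*)$ holds, $\sigma_{k+1}=n-1$, and every 2-factor has at least $k+1$ cycles. So the degree sum in Theorem 1 is best possible for every large $n$.

For $k\ge4$ and $s\ge2$, the join of $K_s$ with $s+k$ disjoint copies of $K_{k-1}$ has $\sigma_{k+1}\ge n$ and $\delta=\alpha-2$. It has 2-factors, but each has at least $k+1$ cycles. So $|I|+1$ in $(*)$ cannot be replaced by $|I|-2$.

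**Method and credits.** Section 3 shows that a counterexample to Theorem 1 has an independent set of size at least about $n/(k+1)$. Condition $(*)$ then forces a large minimum degree. Sections 4 and 5 handle that case by removing longest cycles greedily.

Lemma 4 uses Kashima's insertion step [1]. Lemma 6 adapts exchange arguments of Veldman [8] and Kouider [3]. Proposition 5 is modelled on Ota's theorem [6], and its use of a minimal upward-closed family is borrowed from Mazoit's proof of tree-width duality. Paths outside a longest cycle are also the subject of Bondy's conjecture, proved for large graphs by Ma, Ning and Zhao [5]. Apart from König's matching theorem, the proofs below are self-contained.

## 2. Preliminaries

We identify subgraphs with their vertex sets when convenient. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[X]=X\cup N(X)$ and $d_X(v)=|N(v)\cap X|$. A *connected set* is a nonempty set inducing a connected graph. Two sets are *remote* if they are disjoint and no edge joins them.

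A *pseudocycle* is a cycle, an edge or a single vertex. A *system* is a family of disjoint pseudocycles. Let $c(G)$ be the least size of a system covering $V$.

If $x$ is an end of a longest path, then closing the path at the farthest neighbour of $x$ gives a pseudocycle containing $N[x]$. This is a cycle if $d(x)\ge2$, and deleting it lowers the independence number. Induction gives Pósa's bound [7]:
$$c(G)\le\alpha(G). \tag{1}$$

Orient every pseudocycle cyclically, an edge being traversed once in each direction. Write $u^{+a}$ for the $a$-th successor of $u$, and $u^+=u^{+1}$. The arc $u\to v$ runs from $u$ to $v$ along the orientation, and $u\leftarrow v$ runs from $u$ to $v$ against it.

**Switching.** Let $u\to y$ and $v\to z$ be disjoint arcs of a system, with $u\ne y$ and $v\ne z$. Let $L$ be a $u$–$v$ path and $L'$ a $y$–$z$ path. Suppose these paths are disjoint and have no inner vertex on the pseudocycles through $u$ and $v$. Replacing the two arcs by $L$ and $L'$ produces a single cycle:

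- $uLv\leftarrow yL'z\to u$, if the arcs lie on the same pseudocycle;
- $uLv\leftarrow zL'y\to u$, otherwise.

Only the inner vertices of the two arcs are lost.

**Lemma 4.** *If $G$ satisfies $(*)$, then it has a 2-factor with at most $c(G)$ cycles.*

*Proof.* Consider families $\mathcal C$ of disjoint cycles with $|\mathcal C|+\alpha(R)\le c(G)$, where $R=G-V(\mathcal C)$. The cycles of a smallest covering system form such a family. Choose $\mathcal C$ with $R$ smallest. Suppose $R\neq\emptyset$, and let $x$ be an end of a longest path of $R$.

If $d_R(x)\ge2$, add a cycle of $R$ containing $x$ and all its neighbours in $R$. This lowers $\alpha(R)$.

Otherwise $\{x\}\cup\{u^+:u\in N(x)\setminus R\}$ has at least $d(x)$ vertices, so it is not independent by $(*)$. If some $xu^+$ is an edge, insert $x$ after $u$. If not, some $u^+v^+$ is an edge, and we switch using this edge and $uxv$.

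Each case contradicts the choice of $\mathcal C$. ∎

We also need a weighted form of the degree sum condition. Suppose $\sigma_K(G)\ge KD$, and the vertices of an independent set carry weights $\lambda_v\in[0,1]$ of total $\Lambda\ge K$. Then
$$\sum_v\lambda_v\,d(v)\ge\Lambda D, \tag{2}$$
because $(K/\Lambda)\lambda$ is a convex combination of indicator vectors of $K$-subsets of that set.

## 3. An obstruction to small partitions

This section does not assume $(*)$.

**Proposition 5.** *Every graph $G$ contains at least one of the following:*

1. *$c(G)$ independent vertices with degree sum at most $n-1$;*
2. *for some $t>c(G)$, pairwise remote connected sets $A_1,\dots,A_t$ with $|N(A_i)|\le t-1$ for all $i$.*

Let $\mathcal F$ be any family of connected sets, called *members*. For $W\subseteq V$, let $\nu(W)$ be the maximum number of pairwise remote members contained in $W$. Let $\tau$ be the least size of a system meeting every member.

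The function $\nu$ is monotone, and additive on remote sets. Suppose $O,X_1,\dots,X_h$ are disjoint, and no path with all inner vertices in $O$ (possibly a single edge) joins two different $X_i$. Then each component of $G[O]$ is adjacent to at most one $X_i$, so
$$\nu\Bigl(O\cup\bigcup_iX_i\Bigr)-\nu(O)=\sum_i\bigl(\nu(O\cup X_i)-\nu(O)\bigr). \tag{3}$$

**Lemma 6.** *Let $\mathcal C$ be a system, $H$ a component of $G-V(\mathcal C)$, and $O=V\setminus(V(\mathcal C)\cup H)$. Suppose that*
$$\nu(V)<\nu(O)+\nu(H)+|N(H)|.$$
*Then some system $\mathcal C'$ with $|\mathcal C'|\le|\mathcal C|$ covers $N(H)$, meets $H$, and satisfies $\nu\bigl(V\setminus(V(\mathcal C')\cup H)\bigr)\le\nu(O)$.*

*Proof.* Suppose there is no such $\mathcal C'$. For $u\in N(H)$, let $u'$ be the next vertex of $N(H)$ on the pseudocycle through $u$; possibly $u'=u$. Let $Q_u$ be the sequence of vertices after $u$ and before $u'$.

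If $u'\ne u$, replace the arc $u\to u'$ by a path through $H$. If $u'=u$, replace the whole pseudocycle by an edge from $u$ to $H$. In both cases the uncovered set outside $H$ is $O\cup Q_u$. Hence $\nu(O\cup Q_u)>\nu(O)$. Let $P_u$ be the shortest initial segment of $Q_u$ with $\nu(O\cup P_u)>\nu(O)$.

Suppose that, for distinct $u,v\in N(H)$, a path $L'$ with all inner vertices in $O$ joins $y\in P_u$ to $z\in P_v$. Let $P_u'$ and $P_v'$ be the parts of $P_u$ and $P_v$ strictly before $y$ and $z$. Choose $L'$ to minimise $|P_u'|+|P_v'|$. Then no such path joins $P_u'$ to $P_v'$, so (3) gives $\nu(O\cup P_u'\cup P_v')=\nu(O)$. Switching with $L'$ and a $u$–$v$ path through $H$ now gives a system $\mathcal C'$ as in the statement, a contradiction.

Therefore (3) applies to the sets $P_u$, and gives $\nu(O\cup\bigcup_uP_u)\ge\nu(O)+|N(H)|$. This union is remote from $H$, which contradicts the hypothesis. ∎

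**Lemma 7.** *Suppose $\nu(V)\ge1$ and no cycle $C$ has $\nu(V\setminus C)\le\nu(V)-2$. Then there are a connected set $H$ and a pseudocycle $C$ such that*
$$\nu(H)=1,\qquad |N(H)|\le1,\qquad N(H)\subseteq C\subseteq N[H],\qquad \nu(H\setminus C)=0.$$

*Proof.* Let $H$ be a minimal connected set with $\nu(H)\ge1$ and $|N(H)|\le1$. It exists because some component of $G$ has these two properties. If $N(H)=\emptyset$, minimality gives $\nu(H\setminus\{a\})=0$ for any $a\in H$, and $C=\{a\}$ works.

So let $N(H)=\{z\}$, and let $B$ be a block of $G[N[H]]$ containing $z$. It is also a block of $G$. Every component of $H\setminus B$ has exactly one neighbour, so $\nu(H\setminus B)=0$ by minimality. If $B$ is an edge, then $C=B$ works.

Assume that $B$ is 2-connected. Call a cycle $C$ of $B$ *optimal* if it minimises $\nu(V\setminus C)$ among the cycles of $B$. Let $C$ be optimal, and let $X$ be a component of $G-C$ that meets $B$. Then $|N(X)|\ge2$ and $\nu(V)\le\nu(V\setminus C)+1$, so Lemma 6 applies. It gives a cycle $C'$ that contains $N(X)$, meets $X$, and satisfies
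$$\nu(V\setminus C')\le\nu(V\setminus C)-\nu(X)+\nu(X\setminus C').$$
As $C'$ shares two vertices with $B$, it lies in $B$. Thus $C'$ is optimal and $\nu(X\setminus C')=\nu(X)$. Also, the components of $X\setminus C'$ are components of $G-C'$. This has two consequences.

- Some optimal cycle contains $z$. Otherwise choose an optimal $C$ for which the component $X$ containing $z$ is smallest. Then $C'$ gives a smaller one.
- No optimal cycle leaves a component $X\subseteq H$ with $\nu(X)\ge1$. Otherwise choose $C$ and $X$ with $X$ smallest. This $X$ meets $B$ because $\nu(H\setminus B)=0$, and $C'$ leaves a smaller such component.

Hence an optimal cycle $C$ through $z$ has $\nu(H\setminus C)=0$. Finally,
$$\nu(V)\ge\nu(H)+\nu(V\setminus N[H])=\nu(H)+\nu(V\setminus C),$$
so $\nu(H)=1$. ∎

**Lemma 8.** *We have $\tau\le\nu(V)$. If $\tau=\nu(V)\ge1$, then $\bigcup\mathcal F$ contains $\tau$ independent vertices with degree sum at most $n-1$.*

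*Proof.* If $\nu(V)\ge1$, Lemma 7 shows that deleting some pseudocycle lowers $\nu$. Induction, applied to the remaining graph and the members it contains, gives $\tau\le\nu(V)$.

We prove the second statement by induction on $\tau$, the case $\tau=1$ being trivial. A cycle whose deletion lowers $\nu$ by at least two would give $\tau<\nu(V)$. So we may take $H$ and $C$ from Lemma 7.

In $G'=G-H$, let $\mathcal F'$ consist of the members disjoint from $N[H]$, and denote its parameters by $\tau'$ and $\nu'$. Clearly $\nu'\le\nu(V)-1$. Take a smallest system in $G'$ meeting all of $\mathcal F'$.

- If it avoids $N(H)$, add $C$.
- Otherwise it covers $N(H)$. Add a pseudocycle of $G[H]$ meeting all members inside $H$; one exists because $\nu(H)=1$.

Every member lies in $H$, meets $N(H)$, or belongs to $\mathcal F'$. Therefore $\tau\le\tau'+1$, and so $\tau'=\nu'=\tau-1$.

By induction, $\bigcup\mathcal F'$ contains $\tau-1$ independent vertices whose degrees in $G'$ sum to at most $n-|H|-1$. They have no neighbours in $H$. Add any vertex of a member inside $H$; its degree is at most $|H|$. ∎

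*Proof of Proposition 5.* Put $m=c(G)$. The family of all connected sets has $\tau=m$. Among the families that have $\tau\ge m$ and are closed under taking connected supersets, choose an inclusion-minimal family $\mathcal F$. Put $t=\nu(V)$. By Lemma 8 we have $t\ge m$, and if $t=m$ the first outcome holds.

Suppose $t>m$, and take $t$ pairwise remote inclusion-minimal members. Let $A$ be one of them. The family $\mathcal F\setminus\{A\}$ is still closed under connected supersets. So some system $\mathcal C$ of size at most $m-1$ meets every member other than $A$, and it must miss $A$. For $u\in N(A)$ the set $A\cup\{u\}$ is a member, so $\mathcal C$ covers $N(A)$.

Thus $A$ is a component of $G-V(\mathcal C)$. Moreover $\nu(A)=1$, and the set $O$ of other uncovered vertices has $\nu(O)=0$. If $|N(A)|\ge t$, then Lemma 6 gives a system of size at most $m-1$ meeting every member, which is impossible. Hence $|N(A)|\le t-1$. ∎

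**Corollary 9.** *Let $K\ge2$ be an integer. Suppose $\sigma_K(G)\ge KD\ge n$ and $c(G)\ge K$. Then the second outcome of Proposition 5 holds, with*
$$(t-K)D\le t(t-2). \tag{4}$$
*If also $D\ge K^2$, then $t>D-K+1$.*

*Proof.* The first outcome contradicts $\sigma_K(G)\ge n$. Choose $x_i\in A_i$. By (2),
$$tD\le\sum_i d(x_i)\le\sum_i(|A_i|+t-2)\le KD+t(t-2),$$
which is (4). With $g=t-K\ge1$, this reads
$$D\le g+2K-2+K(K-2)/g.$$
For $1\le g\le K(K-2)$ the right side is at most $K^2-1$. So $D\ge K^2$ forces $g>K(K-2)$, and then $D<g+2K-1=t+K-1$. ∎

Since $\alpha(G)\ge t$, the case $K=k+1$ proves **Theorem 3**.

## 4. Removing longest cycles

In this section $G$ satisfies $(*)$. Put $G_1=G$. For $i=1,\dots,q$, let $C_i$ be a longest cycle of $G_i$, and put $G_{i+1}=G_i-C_i$. Write
$$Z=C_1\cup\dots\cup C_q,\qquad R=G_{q+1}.$$
Let $p$ be the maximum number of vertices on a path of $R$.

For distinct $u\in C_i$ and $v\in C_j$ with $i\le j$, a *link* is a $u$–$v$ path whose inner vertices all lie in $G_{j+1}$. Its *size* is its number of inner vertices. An edge is a link of size zero.

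**(L1)** *If two vertices of $C_i$ are joined by a link of size $h$, then both arcs between them have at least $h$ inner vertices.*

Otherwise $G_i$ has a longer cycle.

**(L2)** *Let $u\in C_i$ and $v\in C_j$ be joined by a link $L$ of size $h$. Suppose $1\le a<|C_i|$, $1\le b<|C_j|$ and $a+b\le h+1$. Then $u^{+a}\ne v^{+b}$, and no link disjoint from $L$ joins these two vertices.*

Indeed, the arcs $u\to u^{+a}$ and $v\to v^{+b}$ are disjoint, by (L1) if $i=j$. A switch would lose $a+b-2<h$ vertices and gain at least $h$. This contradicts the choice of $C_{\min(i,j)}$.

**(L3)** *Let $F$ be a pseudocycle of $R$. Distinct vertices $u,v\in Z\cap N(F)$ are joined by a link through $F$ of size at least $d_F(u)$. Moreover, at most $|C_i|$ edges join $F$ to $C_i$.*

For the link, start at a neighbour of $v$ in $F$, go once round $F$, and stop at the last neighbour of $u$. If $|N(F)\cap C_i|\ge2$, the edge bound follows by applying (L1) to consecutive vertices of $N(F)\cap C_i$ and summing. Otherwise it follows from $|F|\le|C_i|$.

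The next lemma is the main use of $(*)$.

**Lemma 10.** *Suppose $R\ne\emptyset$.*

*(a) If $x$ lies in a component $H$ of $R$, then $d(x)\ge|N(H)|+2$. In particular, $d_R(x)\ge2$.*

*(b) $c(R)\le p-1$.*

*Proof.* (a) By (L1) and (L2), the set $\{x\}\cup\{u^+:u\in N(H)\}$ is independent. Apply $(*)$.

(b) We first derive an inequality that will be used twice. Let $Y$ be a subset of a component $H$ of $R$, and put $U=N(Y)\cap Z$. Suppose positive integers $h(u)$, for $u\in U$, satisfy the following conditions.

- Each $h(u)$ is less than the length of the cycle $C_i$ containing $u$.
- Distinct $u,v\in U$ are joined by a link through $H$ of size at least $h(u)+h(v)-1$.

Put $J_u=\{u^{+1},\dots,u^{+h(u)}\}$ and $J=\bigcup_uJ_u$. By (L1), $J\cap U=\emptyset$, so $J$ is remote from $Y$. By (L2), the sets $J_u$ are pairwise remote, and each component of $R$ other than $H$ has neighbours in at most one of them.

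Let $I\subseteq R\setminus N[Y]$ be an independent set in which every vertex has at most one neighbour in $J$. Call $u$ *blocked* if $J_u\subseteq N(I)$. Then
$$\sum_{u\text{ blocked}}h(u)\le|I|. \tag{5}$$

For $x\in Y$, take $x$, the set $I$, and one vertex of $J_u\setminus N(I)$ for each unblocked neighbour $u\in U$ of $x$. This is an independent set. By $(*)$, $d_R(x)$ is therefore at least $|I|+2$ minus the number of blocked neighbours of $x$. Summing over $Y$ gives
$$\sum_{x\in Y}d_R(x)\ge|Y|(|I|+2)-\sum_{u\text{ blocked}}d_Y(u). \tag{6}$$

*Case 1: some component $H$ of $R$ is not Hamiltonian.*

Let $x_1\dots x_r$ be a longest path of $H$. Then $3\le r\le p$, and no cycle has the same vertex set as this path. So there is no $i$ for which both $x_1x_{i+1}$ and $x_ix_r$ are edges. Hence
$$d_R(x_1)+d_R(x_r)\le r-1.$$

Take $Y=\{x_1,x_r\}$ and $h(u)=d_Y(u)\in\{1,2\}$. Both conditions on $h$ hold, since if $h(u)=2$ or $h(v)=2$, the whole path gives a $u$–$v$ link of size $r\ge3$.

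Every vertex of $R\setminus Y$ has at most one neighbour in $J$. Indeed, a vertex of $H\setminus Y$ adjacent to $u^{+a}\in J_u$ would give a $u$–$u^{+a}$ link of size at least two, contrary to (L1). A vertex of $R\setminus H$ has neighbours in at most one $J_u$, and by (L1) it is not adjacent to two consecutive vertices.

We may therefore take $I$ to be a maximum independent set of $R\setminus N[Y]$. By (5) and (6), $r-1\ge|I|+4$.

Let $j<r$ be the largest index with $x_j\in N(x_1)$, and let $i>j$ be the least index with $x_i\in N[x_r]$. The disjoint pseudocycles $x_1\dots x_j$ and $x_i\dots x_r$ cover $N[Y]\cap R$. Applying (1) to the rest of $R$ gives $c(R)\le2+|I|\le r-3$.

*Case 2: every component of $R$ is Hamiltonian.*

Let $H$ be a smallest component, of order $r$, so that $3\le r\le p$. It suffices to show that $R$ has at most $r-1$ components. Suppose it has at least $r$.

Take $Y=H$ and $h(u)=\lceil d_H(u)/2\rceil$. Then $h(u)<r\le|C_i|$ for all $i$. By (L3), distinct $u,v\in U$ have a link through $H$ of size at least
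$$\max\{d_H(u),d_H(v)\}\ge h(u)+h(v)-1.$$

Every other component $H'$ contains a vertex with at most one neighbour in $J$. Otherwise two consecutive vertices of a Hamilton cycle of $H'$ have distinct neighbours in the same $J_u$. These neighbours are joined by a link of size $|H'|\ge r$, contrary to (L1).

Form $I$ from one such vertex in each of $r-1$ other components. Since $d_H(u)\le2h(u)$, inequalities (5) and (6) give
$$r(r-1)\ge\sum_{x\in H}d_R(x)\ge r(r+1)-2(r-1)=r(r-1)+2,$$
a contradiction. ∎

**Lemma 11.** *Let $P$ be a longest path of $R\ne\emptyset$. Let $U\subseteq C_i$ be a set of $s\ge2$ common neighbours of its ends. Then $U^+=\{u^+:u\in U\}$ is independent, and*
$$(p+1)\sum_{y\in U^+}d_{C_i}(y)\le(s+2p)\,|C_i|.$$

*Proof.* Independence follows from (L2). By (L1), distinct vertices of $U$ are at distance at least $p+1$ along $C_i$.

Fix an arc $W=z_0\dots z_p$ of $C_i$. At most one edge $uu^+$ with $u\in U$ is an edge of $W$, and the corresponding vertex $u^+$ has at most $p$ neighbours in $W$. List the other such edges as $u_1u_1^+,u_2u_2^+,\dots$ in their order along $z_p\to z_0$.

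Suppose $j<l$, $a<b$, and both $u_j^+z_a$ and $u_l^+z_b$ are edges. Then
$$u_l\,P\,u_j\leftarrow z_b\;u_l^+\to z_a\;u_j^+\to u_l$$
is a cycle of $G_i$. Compared with $C_i$, it gains $p$ vertices and loses $b-a-1<p$, which is impossible.

So for $j<l$, every index of a neighbour of $u_j^+$ in $W$ is at least every index of a neighbour of $u_l^+$. It follows that $\sum_j(d_W(u_j^+)-1)\le p$. Hence
$$\sum_{y\in U^+}d_W(y)\le s+2p.$$
Sum this over the $|C_i|$ choices of $W$. Each vertex of $C_i$ lies in $p+1$ of them. ∎

## 5. Proofs of Theorems 1 and 2

### Common setup

Put $K=k+1$. By Lemma 4 it suffices to bound $c(G)$. Suppose that $G$ satisfies $(*)$, that $\sigma_K(G)\ge KD\ge n$, and that $c(G)\ge K$. Take $A_1,\dots,A_t$ from Corollary 9, and put
$$\ell=t/4,\qquad M=n/\ell.$$

Every $x\in A_i$ lies in an independent set of size $t$. Thus $t+1\le d(x)\le|A_i|+t-2$, and so $|A_i|\ge3$.

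Now let $v$ lie outside all the sets $A_i$. At most $d(v)/3$ of them are contained in $N(v)$. Choosing a non-neighbour of $v$ from each of the others and applying $(*)$ gives $d(v)\ge t-d(v)/3$. Therefore
$$\delta(G)\ge3\ell.$$

Remove longest cycles as in Section 4, stopping as soon as no cycle of length at least $\ell$ remains. Then each $|C_i|\ge\ell$, so $q\le M$.

**Lemma 12.** *Suppose $R\ne\emptyset$ and $\ell>M$. Then $p<M$, and the ends of a longest path of $R$ have at least $3\ell-2M$ common neighbours in $Z$.*

*Proof.* Let the ends be $x$ and $x'$, in the component $H$ of $R$. Each end lies on a cycle of $R$ containing all its neighbours in $R$. So $d_R(x),d_R(x')\le\min\{p,\ell\}$. By Lemma 10(a), the number of their common neighbours in $Z$ is at least
$$d_Z(x)+d_Z(x')-|N(H)|\ \ge\ d(x')-d_R(x)-d_R(x')\ \ge\ 3\ell-2\min\{p,\ell\}\ \ge\ \ell.$$

A cycle $C_i$ containing $s$ of them has length at least $s\min\{p+1,\ell\}$. This follows from (L1) if $s\ge2$, and from $|C_i|\ge\ell$ otherwise. Summing over $i$ gives $\min\{p+1,\ell\}\le n/\ell=M$. As $\ell>M$, we get $p+1\le M$, and both claims follow. ∎

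### Proof of Theorem 2

Take $D=n/K$ and suppose $c(G)>17K$. Then $t>17K$, and (4) gives
$$n\le\frac{Kt^2}{t-K}<\frac{17Kt}{16}.$$
Hence $M<17K/4<\ell$. By Lemmas 10 and 12,
$$c(G)\le q+c(R)\le2M<17K,$$
a contradiction. ∎

### Proof of Theorem 1

Take $D=\max\{n/K,\,100K^2\}$ and suppose $c(G)\ge K$. Corollary 9 gives $t>D-K\ge0.99D$. Consequently
$$\ell\ge24K^2,\qquad M\le4.1K,\qquad M^2\le17K^2,\qquad \ell\ge4M. \tag{7}$$

**Step 1: separating the cycles.** Let $i<j$, and consider a matching of $h\ge2$ edges between $C_i$ and $C_j$. Any two of its ends on $C_i$ are joined by a link through $C_j$ of size at least $|C_j|/2$. By (L1), $h\le2|C_i|/|C_j|$. This bound also holds for $h\le1$, since $|C_i|\ge|C_j|$.

By König's theorem, some set $S_{ij}$ meets every edge between $C_i$ and $C_j$ and satisfies
$$|S_{ij}|\le\frac{2|C_i|}{\ell}\le\frac{2|C_i||C_j|}{\ell^2}.$$
Put $S=\bigcup_{i<j}S_{ij}$. Summing these bounds gives the following facts.

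- **(S1)** $|S|\le\sum_{i<j}|S_{ij}|\le M^2$.
- **(S2)** $|S\cap C_i|\le2M|C_i|/\ell\le|C_i|/2$ for every $i$.
- **(S3)** A vertex of $C_j\setminus S$ has at most $\sum_{i<j}|S_{ij}|\le2M$ neighbours on earlier cycles.

Also, the sets $C_i\setminus S$ are pairwise remote.

**Step 2: the case $R=\emptyset$.** Here $q\ge c(G)\ge K$. Let $I$ be an independent set of size $t$. For each $i$ choose $x_i\in C_i\setminus S$, taking it from $I$ if possible. Then the $x_i$ are independent, and
$$d_{C_i}(x_i)\le|C_i|-|(I\cap C_i)\setminus S|.$$
For $i<j$ we also have $d_{C_j}(x_i)+d_{C_i}(x_j)\le|S_{ij}|$. By (S1) and (7),
$$\sum_{i=1}^q d(x_i)\le n-(t-M^2)+M^2<n.$$
This contradicts $\sigma_K(G)\ge n$.

**Step 3: a weighted independent set.** From now on $R\ne\emptyset$. Lemma 10 gives $K\le c(G)\le q+p-1$, so
$$p+q\ge K+1.$$

Fix a longest path $P$ of $R$. Let $U$ consist of the common neighbours $u\in Z$ of its ends for which $u^+\notin S$. Put $U_i=U\cap C_i$, $s_i=|U_i|$ and $s=|U|$. By Lemma 12, (S1) and (7),
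$$p<M,\qquad s\ge3\ell-2M-M^2\ge50K^2.$$

We select weighted vertices from each $C_i\setminus S$ as follows.

- If $s_i\ge2$, select all of $U_i^+$, giving each vertex weight $(p+1)/(s_i+2p)\le1$.
- If $s_i\le1$, select one vertex of $C_i\setminus S$ with at most $2M$ neighbours in $R$, and give it weight $1$.

The vertex in the second case exists. Indeed, (L3) and Lemma 10 show that at most $c(R)|C_i|\le M|C_i|$ edges join $C_i$ to $R$, and by (S2) at least half of $C_i$ lies outside $S$.

The selected set is independent, by Lemma 11 and Step 1. In both cases the total weight on $C_i$ is at least $1+p(s_i-2)/(s+2p)$. Hence the total weight $\Lambda$ satisfies
$$\Lambda\ \ge\ q+\frac{p(s-2q)}{s+2p}\ =\ \frac{(p+q)s}{s+2p}\ \ge\ (K+1)\Bigl(1-\frac{2p}{s}\Bigr)\ \ge\ K+\frac12. \tag{8}$$

**Step 4: its weighted degree sum.** We split the neighbours of each selected vertex into four classes.

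1. *Neighbours on its own cycle.* The selected vertices of $C_i$ contribute at most $|C_i|$, by Lemma 11 if $s_i\ge2$ and trivially otherwise. The total is at most $|Z|$.

2. *Neighbours on earlier cycles.* These contribute at most $2M\Lambda$, by (S3).

3. *Neighbours on later cycles.* Let $i<j$. All neighbours in $C_j$ of selected vertices of $C_i$ lie in $S_{ij}$. By (L2), applied to a link through $P$, each vertex of $C_j$ has at most one selected neighbour on $C_i$. By (S1), the total is at most $M^2$.

4. *Neighbours in $R$.* A vertex in the component of $R$ containing $P$ has no neighbour in $U^+$, by (L1). Any other vertex of $R$ has at most one, by (L2). So the selected sets $U_i^+$ contribute at most $|R|$. The singly selected vertices contribute at most $2M\Lambda$.

Together with (2), this gives
$$\Lambda D\le n+M^2+4M\Lambda.$$
Since $D>4M$ and $n\le KD$, inequality (8) yields
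$$(D-4M)\bigl(K+\tfrac12\bigr)\le KD+M^2.$$
By (7) and $K\ge2$, it follows that
$$D\le2M^2+8M\bigl(K+\tfrac12\bigr)\le34K^2+41K^2=75K^2.$$
This contradicts $D\ge100K^2$. Hence $c(G)\le k$, and Lemma 4 gives the required 2-factor. ∎

## References

1. M. Kashima, *New type degree conditions for a graph to have a 2-factor*, arXiv:2503.18409.
2. M. Kashima, *Degree sum conditions and a 2-factor with a bounded number of cycles in claw-free graphs*, arXiv:2504.08268.
3. M. Kouider, *Cycles in graphs with prescribed stability number and connectivity*, J. Combin. Theory Ser. B 60 (1994), 315–318.
4. M. Kouider and Z. Lonc, *Covering cycles and $k$-term degree sums*, Combinatorica 16 (1996), 407–412.
5. J. Ma, B. Ning and Z. Zhao, *Longest cycles and Dirac-type results in highly connected graphs*, arXiv:2606.03696.
6. K. Ota, *Cycles through prescribed vertices with large degree sum*, Discrete Math. 145 (1995), 201–210.
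7. L. Pósa, *On the circuits of finite graphs*, Magyar Tud. Akad. Mat. Kutató Int. Közl. 8 (1963), 355–361.
8. H. J. Veldman, *Existence of $D_\lambda$-cycles and $D_\lambda$-paths*, Discrete Math. 44 (1983), 309–316.
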